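\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Darboux lemma for arbitrary Euler--Bernoulli beams with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper settles the following problem. An Euler--Bernoulli beam
$(u''/r)''=\lambda bu$ with arbitrary positive integrable coefficients $r$ and
$b$ is given, and each of its ends is clamped, pinned, sliding or free.
Construct explicitly other beams with the same end conditions and the same
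natural frequencies. More generally, construct beams whose first $N$ nonzero
frequencies take prescribed values while all the others remain unchanged.

Constructions of Darboux type have been available for special beams that reduce
to strings. We obtain closed formulas for all beams, in terms of two Gram
matrices formed with the kinetic and the strain energy. The new coefficients
are proved to be positive and regular with no smallness assumption. As
corollaries, every beam belongs to explicit isospectral families of arbitrarily
large dimension, and every increasing positive sequence that differs from the
spectrum of a beam in finitely many terms is again such a spectrum.
\end{abstract}

\section{Introduction}

For rods and strings the Darboux lemma answers two basic questions of the
inverse theory of vibrations (see, e.g., \cite{GladwellBook}, \cite{GM95},
\cite{PT}). Starting from any system, it produces families of systems with the
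same spectrum, and it allows one to move finitely many eigenvalues while the
others stay fixed. The same questions have long been studied for the
Euler--Bernoulli equation
\begin{equation}
\bigl(a(x)u''\bigr)''=\lambda b(x)u,\qquad0\leq x\leq L, \label{EB}
\end{equation}
where $a$ is the bending stiffness and $b$ is the mass per unit length. Here an
additional difficulty appears. A transformation of a fourth-order operator
produces, in general, terms of lower order. One has to remove them on the whole
interval, keeping both the positivity of the coefficients and the physical end
conditions.

Gottlieb \cite{Gottlieb} found seven classes of beams isospectral to a uniform
one, and Subramanian and Raman \cite{SR} treated tapered beams. These
constructions use changes of variables. Darboux transformations were applied to
equations that factor into second-order ones \cite{Ghanbari}, \cite{GM10}. In
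particular, Gladwell and Morassi \cite{GM10} obtained isospectral families when
the product $ab$ is constant and the ends are pinned or sliding. Morassi
\cite{Morassi} constructed beams of this class with finitely many given
frequencies. The discrete model of a beam was treated by Gladwell
\cite{Gladwell02}, and isospectral flows described by nonlinear evolution
equations were studied by Beals and Szmigielski \cite{BS}.

The work closest to ours is that of McLaughlin. In \cite{McL76} she constructed
operators $y^{(4)}+(Ay')'+By$ with smooth coefficients, clamped at both ends,
having finitely many prescribed eigenvalues and norming constants. She also
studied the construction of beams from eigenvalues and end values of the modes
\cite{McL84}, \cite{McL86}. Such data cannot be chosen freely: the work of
Barcilon \cite{Barcilon} and Gladwell \cite{Gladwell86} on the cantilever shows
that they are subject to infinitely many inequalities. To our knowledge, no
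construction has been known that starts from an arbitrary beam, covers all
classical end conditions and is guaranteed to produce a beam.

We give such a construction (Theorem \ref{Th Main}). The coefficients $r=1/a$
and $b$ need only be positive and integrable. The first $N$ positive
eigenvalues may be replaced by any numbers
$0<\mu_{1}<\dots<\mu_{N}<\lambda_{N+1}$, and $N$ further parameters remain
free. When the eigenvalues are not moved one obtains isospectral beams, in the
simplest case by scalar formulas (Corollary \ref{Cor Scalar}).

Two ingredients are borrowed. The first is the Gelfand--Levitan transformation
with a degenerate kernel, also known as double commutation or the binary
Darboux transformation (see \cite{GT}, \cite{MS}). The second is its use in
order four, together with solutions that satisfy three of the four end
conditions; this goes back to \cite{McL76}. The new points are a closed formula
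for the return to the form \eqref{EB}, which contains no derivatives of the
coefficients, and the proof that this return is always possible and preserves
every classical end condition.

In Section \ref{Sect Beams} we fix the notation and establish the elementary
facts about the boundary value problems. Section \ref{Sect Darboux} contains
the Darboux lemma (Theorem \ref{Th Darboux}) and describes its effect on the
spectrum (Theorem \ref{Th Spectrum}). In Section \ref{Sect Prescribed} we prove
the main theorem, derive its consequences and give examples. Concluding remarks
are collected in Section \ref{Sect Conclusions}.

\section{The beam equation and its boundary value problems\label{Sect Beams}}

\subsection{End conditions and the Lagrange identity}

\begin{definition}
A beam is a compact interval together with two integrable functions on it, the
compliance $r$ and the density $b$, both positive almost everywhere.
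\end{definition}

The initial beam always occupies $[0,L]$. With the bending moment $m=u''/r$,
equation \eqref{EB} becomes
\begin{equation}
u''=rm,\qquad m''=\lambda bu. \label{System}
\end{equation}
A solution is a pair $z=(u,m)$ of functions with absolutely continuous first
derivatives. It is determined by its \emph{Cauchy vector} $(u,u',m,m')$ at any
point. All solutions and values of $\lambda$ below are real. At each end we
impose one of the classical conditions
\[
\begin{array}{llll}
\text{clamped:} & u=u'=0,\qquad & \text{pinned:} & u=m=0,\\
\text{sliding:} & u'=m'=0,\qquad & \text{free:} & m=m'=0.
\end{array}
\]
Thus two entries of the Cauchy vector vanish. The other two will be called
\emph{unconstrained}. A \emph{left solution} is a solution satisfying the
condition at the left end.

Let $(u,m)$ and $(\bar{u},\bar{m})$ be left solutions corresponding to
$\lambda$ and $\bar{\lambda}$. The expression $u\bar{m}'-u'\bar{m}$ vanishes at
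any point where both pairs satisfy the same classical condition. Its derivative
is $\bar{\lambda}bu\bar{u}-rm\bar{m}$. Hence
\begin{equation}
\bar{\lambda}\int_{0}^{x}bu\bar{u}-\int_{0}^{x}rm\bar{m}
=(u\bar{m}'-u'\bar{m})(x). \label{Lagrange}
\end{equation}

The boundary value problem is regular and self-adjoint in $L_{2}(b\,dx)$, so
its spectrum is an infinite discrete set (see \cite{Naimark}). By
\eqref{Lagrange}, an eigenfunction satisfies
$\lambda\int_{0}^{L}bu^{2}=\int_{0}^{L}rm^{2}$. Therefore there are no negative
eigenvalues, and the eigenfunctions for $\lambda=0$ are the affine functions
allowed by the end conditions (the \emph{rigid modes}). The dimension of this
space depends on the end conditions only. We shall be concerned with the
positive eigenvalues.

\begin{lemma}
\label{Lem Positive} Let $\lambda>0$. If the Cauchy vector of a solution has
exactly one nonzero entry at one end, then it has no zero entries at the other
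end. Consequently, the positive eigenvalues are simple, and the unconstrained
entries of the corresponding eigenfunctions are nonzero at both ends.
\end{lemma}

\begin{proof}
The Cauchy vector satisfies a cyclic first-order system with the almost
everywhere positive coefficients $1,r,1,\lambda b$. Suppose that it equals a
standard basis vector at $x=0$. Then all terms of its Picard series are
nonnegative, and the sum of the first four has positive entries for $x>0$. The
other end is treated by the reflection $x\mapsto L-x$.

An eigenfunction has zero entries at both ends, so it cannot have a vanishing
unconstrained entry. A two-dimensional eigenspace would contain such an
eigenfunction.
\end{proof}

We denote the positive eigenvalues by $\lambda_{1}<\lambda_{2}<\dots$ and the
corresponding \emph{normalized modes} by $\varphi_{n}=(u_{n},m_{n})$. By
\eqref{Lagrange},
\begin{equation}
\int_{0}^{L}bu_{i}u_{j}=\delta_{ij},\qquad
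\int_{0}^{L}rm_{i}m_{j}=\lambda_{j}\delta_{ij}. \label{Orth}
\end{equation}

\subsection{A solution satisfying three end conditions}

Write the condition at $x=L$ as $\ell(z)=0$, where
$\ell=(\ell_{1},\ell_{2})^{T}$ is ordered as in the following table. The last
two columns are used in Lemma \ref{Lem y}.
\begin{equation}
\begin{array}{l|cc|cc}
\text{right end} & \ell_{1} & \ell_{2} & \kappa_{n} & \omega_{n}(\lambda)\\
\hline
\text{clamped} & u(L) & u'(L) & m_{n}(L) & \lambda\\
\text{sliding} & m'(L) & u'(L) & m_{n}(L) & \lambda\\
\text{pinned} & u(L) & m(L) & -u_{n}'(L) & \lambda_{n}\\
\text{free} & m(L) & m'(L) & u_{n}(L) & \lambda_{n}
\end{array}
\label{Table}
\end{equation}
By Lemma \ref{Lem Positive}, $\kappa_{n}\neq0$ in every case.

Let $z_{1}(\cdot,\lambda)$ and $z_{2}(\cdot,\lambda)$ be the left solutions
whose unconstrained entries at $0$ are $(1,0)$ and $(0,1)$. Put
\begin{equation}
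y(\cdot,\lambda)=\ell_{1}(z_{1})z_{2}-\ell_{1}(z_{2})z_{1},\qquad
\Delta(\lambda)=\ell_{2}\bigl(y(\cdot,\lambda)\bigr)
=\det\bigl(\ell(z_{1}),\ell(z_{2})\bigr). \label{Def y}
\end{equation}
Then $y$ is a left solution with $\ell_{1}(y)=0$. The function $\Delta$ is
entire, and its real zeros are the eigenvalues. For $\lambda>0$ both
unconstrained entries of $y$ at $0$ are nonzero, by Lemma \ref{Lem Positive}.
In particular, $y(\cdot,\lambda_{n})$ is an eigenfunction. We choose the sign
of $\varphi_{n}$ so that it is a positive multiple of $y(\cdot,\lambda_{n})$.

\begin{lemma}
\label{Lem y} The components $(u,m)$ of $y(\cdot,\lambda)$ satisfy
\begin{equation}
\int_{0}^{L}bu_{n}u=\kappa_{n}\frac{\Delta(\lambda)}{\lambda-\lambda_{n}},
\qquad
\int_{0}^{L}rm_{n}m=\omega_{n}(\lambda)\int_{0}^{L}bu_{n}u, \label{Products}
\end{equation}
where the quotient is extended by continuity to $\lambda=\lambda_{n}$. Every
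$\lambda_{n}$ is a simple zero of $\Delta$.
\end{lemma}

\begin{proof}
Denote the integrals on the left by $I_{b}$ and $I_{r}$. Applying
\eqref{Lagrange} in both orders, we get
\[
\lambda I_{b}-I_{r}=(u_{n}m'-u_{n}'m)(L),\qquad
\lambda_{n}I_{b}-I_{r}=(um_{n}'-u'm_{n})(L).
\]
For a clamped or sliding end the right-hand sides equal $0$ and
$-\kappa_{n}\Delta(\lambda)$. For a pinned or free end they equal
$\kappa_{n}\Delta(\lambda)$ and $0$. This gives \eqref{Products}. At
$\lambda=\lambda_{n}$ we have $\kappa_{n}\Delta'(\lambda_{n})=I_{b}>0$.
\end{proof}

\section{The Darboux transformation for beams\label{Sect Darboux}}

\subsection{Construction of the transformed beam}

Take left solutions $(f_{i},g_{i})$, $i=1,\dots,K$, corresponding to positive
numbers $\nu_{i}$. We collect them into columns $f$ and $g$, so that
\[
f''=rg,\qquad g''=b\Lambda f,\qquad\Lambda=\diag(\nu_{1},\dots,\nu_{K}).
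\]
Given an invertible constant diagonal matrix $C$, consider the symmetric
matrices
\begin{equation}
P(x)=C+\int_{0}^{x}bff^{T},\qquad Q(x)=C\Lambda+\int_{0}^{x}rgg^{T}.
\label{PQ}
\end{equation}
Identity \eqref{Lagrange} and transposition give
\begin{equation}
P\Lambda-Q=fg'^{T}-f'g^{T},\qquad\Lambda P-Q=g'f^{T}-gf'^{T}. \label{Rank2}
\end{equation}
Throughout this subsection $P$ and $Q$ are assumed to be invertible on $[0,L]$.
We introduce the absolutely continuous scalar functions
\begin{equation}
\begin{aligned}
h&=1-f^{T}P^{-1}\Lambda^{-1}g', &\qquad k&=f^{T}P^{-1}\Lambda^{-1}g,\\
h_{\ast}&=1-g^{T}Q^{-1}f', & k_{\ast}&=g^{T}Q^{-1}f,
\end{aligned}
\qquad\quad w=\frac{\det Q}{\det(P\Lambda)}. \label{hk}
\end{equation}
Since $w(0)=1$ and $w$ has no zeros, $w>0$. At a classical end
$f_{i}g_{i}'=0$, and also $f_{i}g_{i}=0$ unless the end is sliding. As $P(0)$
is diagonal, it follows that
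\begin{equation}
h(0)=1,\qquad\text{and}\qquad k(0)=0\text{ unless the left end is sliding.}
\label{At0}
\end{equation}

\begin{lemma}
\label{Lem hk} The functions $h$ and $k$ have no common zeros, and
\begin{equation}
h=wh_{\ast},\qquad k=wk_{\ast},\qquad h^{2}+hk'-h'k=w. \label{Wronskian}
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the $K\times2$ matrix with columns $f$, $f'$, and let $G$ be the
$2\times K$ matrix with rows $g'^{T}$, $-g^{T}$. By \eqref{Rank2},
$FG=P\Lambda-Q$. Hence the $2\times2$ matrix $S=I-G(P\Lambda)^{-1}F$ satisfies
\[
\det S=\det\bigl(I-(P\Lambda)^{-1}FG\bigr)=w,\qquad S^{-1}=I+GQ^{-1}F.
\]
The first column of $S$ is $(h,k)^{T}$, which is therefore nonzero. The second
row of $S^{-1}$ is $(-k_{\ast},h_{\ast})$, and by Cramer's rule it also equals
$(-k,h)/w$. This proves the first two equalities.

The remaining entries of $S$ are $S_{12}=-f'^{T}P^{-1}\Lambda^{-1}g'$ and
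$S_{22}=1+f'^{T}P^{-1}\Lambda^{-1}g$. With $\chi=bf^{T}P^{-1}f$,
differentiation of \eqref{hk} gives
\[
h'=S_{12}-\chi h,\qquad k'=S_{22}-h-\chi k.
\]
Thus $h^{2}+hk'-h'k=hS_{22}-kS_{12}=w$.
\end{proof}

Let us explain how a solution is to be transformed. In the second-order theory
one corrects it by a combination of the functions $f_{i}$. Here we correct the
tangent line to the graph of $u$ by means of $Q$, and the tangent line to the
graph of $m$ by means of $P$. The new solution consists of the envelopes of
these two families of lines. Both lines turn out to touch their envelopes at
the same abscissa $\xi$, which becomes the new independent variable.

For a left solution $z=(u,m)$ corresponding to any $\lambda$, put
\[
p(x)=\int_{0}^{x}bfu,\qquad q(x)=\int_{0}^{x}rgm.
\]
By \eqref{Lagrange},
\begin{equation}
\lambda p-q=fm'-f'm,\qquad\Lambda p-q=ug'-u'g. \label{pq}
\end{equation}
The corrected values and slopes are
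\begin{equation}
\begin{aligned}
\alpha&=u-q^{T}Q^{-1}f, &\qquad\gamma&=m-\lambda p^{T}P^{-1}\Lambda^{-1}g,\\
\beta&=u'-q^{T}Q^{-1}f', &\delta&=m'-\lambda p^{T}P^{-1}\Lambda^{-1}g'.
\end{aligned}
\label{Greek}
\end{equation}

\begin{theorem}
\label{Th Darboux} Suppose that $h>0$ on $[0,L]$. Then
\begin{equation}
\xi=x+\frac{k}{h},\qquad\widetilde{r}(\xi)=r\,h\,h_{\ast}^{3},\qquad
\widetilde{b}(\xi)=b\,h^{3}h_{\ast}, \label{NewBeam}
\end{equation}
with the right-hand sides evaluated at $x$, define an increasing
$C^{1}$-diffeomorphism $x\mapsto\xi$ and a beam on $[\xi(0),\xi(L)]$. For every
left solution $z=(u,m)$ the pair $\widetilde{z}=(\widetilde{u},\widetilde{m})$,
\begin{equation}
\widetilde{u}(\xi)=\alpha+\beta\,(\xi-x),\qquad
\widetilde{m}(\xi)=\gamma+\delta\,(\xi-x), \label{NewSol}
\end{equation}
solves the equations of this beam with the same $\lambda$, and
$d\widetilde{u}/d\xi=\beta$, $d\widetilde{m}/d\xi=\delta$. The Cauchy vectors
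of $z$ and $\widetilde{z}$ at the left ends coincide, and
\begin{equation}
\int_{\xi(0)}^{\xi(L)}\widetilde{b}\,\widetilde{u}^{2}\,d\xi
=\int_{0}^{L}bu^{2}\,dx-\bigl(p^{T}P^{-1}p\bigr)(L). \label{Norm}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{Lem hk}, $h_{\ast}>0$ and
\begin{equation}
\xi-x=\frac{k}{h}=\frac{k_{\ast}}{h_{\ast}},\qquad
\xi'=\frac{w}{h^{2}}=\frac{1}{hh_{\ast}}. \label{xi}
\end{equation}
The last function is continuous and positive. Hence $\xi$ is a
$C^{1}$-diffeomorphism, and $\widetilde{r}$, $\widetilde{b}$ are integrable and
positive almost everywhere.

Set $\widehat{u}=u-p^{T}P^{-1}f$ and $\widehat{m}=m-q^{T}Q^{-1}g$. Applying the
two identities \eqref{Rank2} to the vectors $\Lambda^{-1}P^{-1}f$ and $Q^{-1}g$
respectively, we find
\[
hf+kf'=Q\Lambda^{-1}P^{-1}f,\qquad h_{\ast}g+k_{\ast}g'=\Lambda PQ^{-1}g.
\]
Together with \eqref{pq} this yields
\begin{align*}
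h\alpha+k\beta & =u-(ug'-u'g+q)^{T}\Lambda^{-1}P^{-1}f=\widehat{u},\\
h_{\ast}\gamma+k_{\ast}\delta & =m+(fm'-f'm-\lambda p)^{T}Q^{-1}g=\widehat{m}.
\end{align*}
In other words,
\begin{equation}
\widehat{u}=h\,\widetilde{u}(\xi),\qquad
\widehat{m}=h_{\ast}\,\widetilde{m}(\xi). \label{Hats}
\end{equation}

Next, $(P^{-1}p)'=b\widehat{u}P^{-1}f$ and $(Q^{-1}q)'=r\widehat{m}Q^{-1}g$.
Differentiating \eqref{Greek}, we obtain
\[
\alpha'=\beta-rk_{\ast}\widehat{m},\qquad\beta'=rh_{\ast}\widehat{m},\qquad
\gamma'=\delta-\lambda bk\widehat{u},\qquad\delta'=\lambda bh\widehat{u}.
\]
By \eqref{xi}, the $x$-derivatives of the two expressions \eqref{NewSol} are
therefore $\beta\xi'$ and $\delta\xi'$. Thus $d\widetilde{u}/d\xi=\beta$ and
$d\widetilde{m}/d\xi=\delta$. These functions are absolutely continuous, and by
\eqref{xi} and \eqref{Hats}
\[
\frac{d^{2}\widetilde{u}}{d\xi^{2}}=\frac{\beta'}{\xi'}
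=rhh_{\ast}^{3}\,\widetilde{m},\qquad
\frac{d^{2}\widetilde{m}}{d\xi^{2}}=\frac{\delta'}{\xi'}
=\lambda bh^{3}h_{\ast}\,\widetilde{u}.
\]

At $x=0$ we have $p=q=0$, so the Cauchy vector of $\widetilde{z}$ is
$(u+ku',u',m+km',m')(0)$. By \eqref{At0}, either $k(0)=0$ or $u'(0)=m'(0)=0$.
In both cases this is the Cauchy vector of $z$. Finally,
$\widetilde{b}\,\widetilde{u}^{2}\xi'=b\widehat{u}^{2}=bu^{2}-(p^{T}P^{-1}p)'$,
which gives \eqref{Norm}.
\end{proof}

\subsection{Replacement of finitely many modes}

Fix $N\geq1$. By \emph{data} we mean numbers
\begin{equation}
0<\mu_{1}<\dots<\mu_{N}<\lambda_{N+1} \label{mu}
\end{equation}
together with nonzero left solutions $\psi_{1},\dots,\psi_{N}$ corresponding to
them. Each $\psi_{j}$ is determined by its two unconstrained entries at $0$, so
the data form an open subset of $\mathbb{R}^{3N}$. From now on the construction
of the preceding subsection is applied to the $K=2N$ solutions
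$\varphi_{1},\dots,\varphi_{N},\psi_{1},\dots,\psi_{N}$, in this order, with
\begin{equation}
\Lambda=\diag(\lambda_{1},\dots,\lambda_{N},\mu_{1},\dots,\mu_{N}),\qquad
C=\begin{pmatrix}
-I_{N} & 0\\
0 & I_{N}
\end{pmatrix}. \label{Seeds}
\end{equation}
By \eqref{Orth},
\begin{equation}
P(L)=\begin{pmatrix}
0 & B\\
B^{T} & \ast
\end{pmatrix},\qquad
Q(L)=\begin{pmatrix}
0 & B_{\ast}\\
B_{\ast}^{T} & \ast
\end{pmatrix}, \label{Blocks}
\end{equation}
where $B_{ij}=\int_{0}^{L}bu_{i}f_{N+j}$ and
$(B_{\ast})_{ij}=\int_{0}^{L}rm_{i}g_{N+j}$.

\begin{lemma}
\label{Lem Invertible} If $B$ and $B_{\ast}$ are invertible, then $P$ and $Q$
are invertible on $[0,L]$.
\end{lemma}

\begin{proof}
At $x=L$ this is seen from \eqref{Blocks}. Let $x<L$. The functions
$u_{1},\dots,u_{N}$ are linearly independent on $(x,L)$. Indeed, by
\eqref{System}, an identity $\sum c_{i}u_{i}=0$ on this interval implies
$\sum c_{i}\lambda_{i}^{j}\varphi_{i}=0$ there for all $j\geq0$, whence all
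$c_{i}=0$. Since $m_{i}''=\lambda_{i}bu_{i}$, the functions $m_{1},\dots,m_{N}$
are independent as well.

The upper left blocks of $P(x)$ and $Q(x)$ have the entries
$-\int_{x}^{L}bu_{i}u_{j}$ and $-\int_{x}^{L}rm_{i}m_{j}$, so they are negative
definite. The lower right blocks are positive definite. Hence the Schur
complements of the upper left blocks are positive definite, and both matrices
are invertible.
\end{proof}

\begin{definition}
The data are called admissible if $B$ and $B_{\ast}$ are invertible and $h>0$
on $[0,L]$.
\end{definition}

\begin{theorem}
\label{Th Spectrum} Let the data be admissible, and equip the beam
\eqref{NewBeam} with the end conditions of the initial beam. Then its positive
eigenvalues are exactly
\[
\mu_{1},\dots,\mu_{N},\lambda_{N+1},\lambda_{N+2},\dots,
\]
and its normalized modes are, up to sign,
$\widetilde{\psi}_{1},\dots,\widetilde{\psi}_{N},\widetilde{\varphi}_{N+1},
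\widetilde{\varphi}_{N+2},\dots$ Every rigid mode is transformed into the same
affine function, and its norm is preserved.
\end{theorem}

\begin{proof}
All quantities in this proof are evaluated at $x=L$. Let
$\mathcal{Z}\subset\mathbb{R}^{2N}$ consist of the vectors whose first $N$
entries vanish. It is invariant under $\Lambda^{-1}$. By \eqref{Blocks},
\begin{equation}
P^{-1}\mathcal{Z}=Q^{-1}\mathcal{Z}=\mathcal{Z}^{\perp}. \label{Z}
\end{equation}

The functional $\ell$ selects two of the entries $u,u',m,m'$. The corresponding
two of the vectors $f,f',g,g'$ lie in $\mathcal{Z}$, because
$\ell(\varphi_{i})=0$. For a left solution $z$, let $\ell^{\ast}(z)$ be the
column formed by the corresponding two of the numbers
$\alpha,\beta,\gamma,\delta$. The Cauchy vector of $\widetilde{z}$ at the right
end is
\[
\Bigl(\alpha+\frac{k}{h}\beta,\ \beta,\ \gamma+\frac{k}{h}\delta,\ \delta\Bigr).
\]
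If the end is pinned, then $f,g\in\mathcal{Z}$, and $k=0$ by \eqref{Z}. Hence
in all four cases the right end functional $\widetilde{\ell}$ of the new beam
satisfies
\begin{equation}
\widetilde{\ell}(\widetilde{z})=U\ell^{\ast}(z), \label{U}
\end{equation}
where $U$ is a unit triangular matrix independent of $z$ and $\lambda$.

We first compare the characteristic determinants. By \eqref{Greek} and
\eqref{Z}, each component of $\ell^{\ast}(z)-\ell(z)$ is a linear combination
of the numbers $q_{i}$ and $\lambda p_{i}$ with $i\leq N$. Its coefficients do
not depend on $z$ and $\lambda$. For $i\leq N$, the $i$-th entries of the
right-hand sides of \eqref{pq} are fixed linear forms in the Cauchy vector
which vanish when $\ell(z)=0$. Thus there are constant rows $\eta_{i}$ and
$\zeta_{i}$ such that
\[
(\lambda-\lambda_{i})p_{i}=\eta_{i}\ell(z),\qquad
q_{i}=\lambda_{i}p_{i}+\zeta_{i}\ell(z),\qquad
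\lambda p_{i}=\lambda_{i}p_{i}+\eta_{i}\ell(z).
\]
Consequently, for $\lambda\neq\lambda_{1},\dots,\lambda_{N}$,
\begin{equation}
\widetilde{\ell}(\widetilde{z})=M(\lambda)\ell(z),\qquad
M(\lambda)=M_{0}+\sum_{i=1}^{N}\frac{t_{i}\eta_{i}}{\lambda-\lambda_{i}},
\label{M}
\end{equation}
with a constant matrix $M_{0}$ and constant columns $t_{i}$. The residues have
rank at most one. Therefore the rational function $\det M$ has at most simple
poles, and it is bounded at infinity.

The transformation preserves Cauchy vectors at the left end. So
$\widetilde{z}_{1}$ and $\widetilde{z}_{2}$ are the solutions which enter the
definition \eqref{Def y} of the determinant $\widetilde{\Delta}$ of the new
beam. We conclude that
\begin{equation}
\widetilde{\Delta}(\lambda)=R(\lambda)\Delta_{0}(\lambda),\qquad
\Delta_{0}(\lambda)=\frac{\Delta(\lambda)}
{(\lambda-\lambda_{1})\cdots(\lambda-\lambda_{N})}, \label{Delta0}
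\end{equation}
where $R$ is a polynomial of degree at most $N$. By continuity this holds for
all $\lambda$. The polynomial $R$ is not zero, since the new beam has no
negative eigenvalues. By Lemma \ref{Lem y}, the positive zeros of $\Delta_{0}$
are exactly the numbers $\lambda_{n}$ with $n>N$.

Now take $z=\psi_{j}$, and let $e\in\mathcal{Z}$ be the standard basis vector
with index $N+j$. Then $p=Pe-e$ and $q=Qe-\mu_{j}e$, so that
\[
(\alpha,\beta)=\mu_{j}e^{T}Q^{-1}(f,f'),\qquad
(\gamma,\delta)=\mu_{j}e^{T}P^{-1}\Lambda^{-1}(g,g').
\]
By \eqref{Z}, $\ell^{\ast}(\psi_{j})=0$. Moreover, $e^{T}P^{-1}e=0$, so the
right-hand side of \eqref{Norm} equals $(e^{T}Pe-1)-(e^{T}Pe-2)=1$. In view of
\eqref{U}, $\widetilde{\psi}_{j}$ is a normalized mode with the eigenvalue
$\mu_{j}$. Since $\Delta_{0}(\mu_{j})\neq0$, the $N$ distinct numbers $\mu_{j}$
are zeros of $R$, and $R$ has no others. This determines the spectrum.

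Finally, let $z$ be a rigid mode or one of the $\varphi_{n}$ with $n>N$. Then
$\widetilde{\ell}(\widetilde{z})=0$ by \eqref{M}. Orthogonality gives
$p\in\mathcal{Z}$, so the norm is preserved by \eqref{Norm} and \eqref{Z}. For
a rigid mode $q$ vanishes identically, and \eqref{NewSol} gives
$\widetilde{u}(\xi)=u(\xi)$.
\end{proof}

\section{Beams with prescribed frequencies and isospectral
beams\label{Sect Prescribed}}

\subsection{Global admissibility}

It remains to find admissible data. Consider first the case
$\mu_{j}=\lambda_{j}$, $\psi_{j}=s_{j}\varphi_{j}$, where $s_{j}>0$. Then $B$
and $B_{\ast}$ are diagonal and invertible. Put
\[
\mathbf{u}=(u_{1},\dots,u_{N})^{T},\qquad
\mathbf{m}=(m_{1},\dots,m_{N})^{T},\qquad
E=\begin{pmatrix}
I_{N}\\
\diag(s_{j})
\end{pmatrix},
\]
and let $\Lambda_{0}=\diag(\lambda_{1},\dots,\lambda_{N})$. We have
$f=E\mathbf{u}$, $g=E\mathbf{m}$, $\Lambda^{-1}E=E\Lambda_{0}^{-1}$ and
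$T:=E^{T}C^{-1}E=\diag(s_{j}^{2}-1)$. Multiply the definition of $P$ by
$E^{T}C^{-1}$ on the left and by $P^{-1}E$ on the right, and treat $Q$ in the
same way with $C\Lambda$ in place of $C$. This gives
\begin{equation}
\Bigl(I+T\int_{0}^{x}b\,\mathbf{u}\mathbf{u}^{T}\Bigr)E^{T}P^{-1}E=T,\qquad
\Bigl(I+T\Lambda_{0}^{-1}\int_{0}^{x}r\,\mathbf{m}\mathbf{m}^{T}\Bigr)
E^{T}Q^{-1}E=T\Lambda_{0}^{-1}. \label{Reduction}
\end{equation}
For the \emph{trivial data} $\mu_{j}=\lambda_{j}$, $\psi_{j}=\varphi_{j}$ we
have $T=0$, and hence $h\equiv1$, $k\equiv0$. The next lemma reduces the
condition $h>0$ to a condition at a single point.

\begin{lemma}
\label{Lem Winding} Let $\Omega$ be a connected set of data containing the
trivial data. Suppose that everywhere in $\Omega$ the matrices $B$, $B_{\ast}$
are invertible and $h(L)>0$. Then all data in $\Omega$ are admissible.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem Invertible}, the functions $h$, $k$, $w$ are defined and
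continuous on $[0,L]\times\Omega$. By Lemma \ref{Lem hk}, the plane curve
$\Gamma=(h,\,xh+k)$ avoids the origin, and $\det(\Gamma,\Gamma')=w>0$. Since
$h(0)=1$, a continuous polar angle of $\Gamma$ is
\[
\vartheta(x)=\arctan k(0)+\int_{0}^{x}\frac{w}{|\Gamma|^{2}}.
\]
It increases in $x$ and depends continuously on the data. The hypothesis says
that $\cos\vartheta(L)>0$ on $\Omega$. For the trivial data
$\vartheta(L)=\arctan L$, so by connectedness $|\vartheta(L)|<\pi/2$ on all of
$\Omega$. Hence
$-\pi/2<\vartheta(0)\leq\vartheta(x)\leq\vartheta(L)<\pi/2$, which means that
$h(x)>0$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{Th Main} Let an arbitrary beam with any classical end conditions be
given. For all $N\geq1$, $0<\mu_{1}<\dots<\mu_{N}<\lambda_{N+1}$ and
$c_{1},\dots,c_{N}>0$, the data
\[
\psi_{j}=c_{j}\,y(\cdot,\mu_{j}),\qquad j=1,\dots,N,
\]
with $y$ from \eqref{Def y}, are admissible. Thus formulas \eqref{PQ},
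\eqref{hk}, \eqref{NewBeam} and \eqref{Seeds} define a beam whose positive
eigenvalues, under the same end conditions, are exactly
\[
\mu_{1},\dots,\mu_{N},\lambda_{N+1},\lambda_{N+2},\dots
\]
If neither end is sliding, the new beam occupies the same interval $[0,L]$.
\end{theorem}

\begin{proof}
The data in question form a connected set $\Omega$, which contains the trivial
data. By \eqref{Products}, with $\Delta_{0}$ as in \eqref{Delta0},
\[
B_{ij}=\kappa_{i}\,\Delta_{0}(\mu_{j})\,\pi_{i}(\mu_{j}),\qquad
\pi_{i}(\lambda)=\prod_{l\leq N,\ l\neq i}(\lambda-\lambda_{l}).
\]
Here $\kappa_{i}\neq0$, and $\Delta_{0}(\mu_{j})\neq0$ by Lemma \ref{Lem y}.
The polynomials $\pi_{i}$ form a basis of the polynomials of degree less than
$N$, and the $\mu_{j}$ are distinct. Hence $B$ is invertible. By
\eqref{Products} and \eqref{Table}, $B_{\ast}$ equals $B\diag(\mu_{j})$ or
$\Lambda_{0}B$, so it is invertible too.

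All the $2N$ solutions $\varphi_{i}$, $\psi_{j}$ satisfy $\ell_{1}=0$. We read
off the consequences from \eqref{hk}.
\begin{itemize}
\item If the right end is clamped or pinned, then $f(L)=0$. Thus $h(L)=1$ and
$k(L)=0$.

\item If it is sliding, then $g'(L)=0$. Thus $h(L)=1$.

\item If it is free, then $g(L)=0$. Thus $h_{\ast}(L)=1$ and $k(L)=0$, and
$h(L)=w(L)>0$ by \eqref{Wronskian}.
\end{itemize}
By Lemma \ref{Lem Winding} the data are admissible, and Theorem
\ref{Th Spectrum} applies. The assertion about the interval follows from
\eqref{At0} and the values of $k(L)$ just found.
\end{proof}

\begin{remark}
\label{Rem Regularity} Suppose that $r$ and $b$ are positive everywhere and
belong to $C^{j}[0,L]$, $j\geq0$. Then $h,h_{\ast}\in C^{j+1}$, and
$\xi\in C^{j+2}$ by \eqref{xi}. Hence $\widetilde{r}$ and $\widetilde{b}$ are
again positive and of class $C^{j}$. Smoothness and real analyticity are
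preserved in the same way. When an end is sliding, the length can be restored
without changing the spectrum: one stretches the interval by a factor $c$ and
multiplies the density by $c^{-4}$.
\end{remark}

\begin{corollary}
Let $\{\lambda_{n}\}$ be the positive eigenvalues of a beam. Every strictly
increasing positive sequence $\{\mu_{n}\}$ such that $\mu_{n}=\lambda_{n}$ for
all large $n$ is the sequence of positive eigenvalues of a beam with the same
length and the same end conditions.
\end{corollary}

The parameters $c_{j}$ can be used to prescribe antiresonances as well. Let the
left end be free or sliding. The \emph{receptance} at this end is
$H(\lambda)=\sum u(0)^{2}/(\nu-\lambda)$, where the sum runs over an
orthonormal basis of modes $u$, rigid ones included, and $\nu$ is the
eigenvalue of $u$. The series converges off the spectrum, because
$u\mapsto u(0)$ is bounded on the form domain of the problem. The function $H$
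has exactly one zero between two consecutive positive eigenvalues. These zeros
are the squared antiresonance frequencies.

\begin{corollary}
Let the left end be free or sliding, and let
$0<\mu_{1}<\sigma_{1}<\mu_{2}<\dots<\sigma_{N-1}<\mu_{N}<\lambda_{N+1}$. Then
the $c_{j}$ in Theorem \ref{Th Main} can be chosen so that the receptance of
the new beam vanishes at $\sigma_{1},\dots,\sigma_{N-1}$.
\end{corollary}

\begin{proof}
By Theorems \ref{Th Darboux} and \ref{Th Spectrum}, the new receptance is
$H_{0}(\lambda)+\sum_{j=1}^{N}\rho_{j}/(\mu_{j}-\lambda)$. The function $H_{0}$
is finite on $(0,\lambda_{N+1})$ and does not depend on the $c_{j}$. The
numbers $\rho_{j}=f_{N+j}(0)^{2}$ are positive multiples of $c_{j}^{2}$, so they
may be given any positive values. The requirements at the points $\sigma_{i}$
form a linear system for the $\rho_{j}$ with a Cauchy matrix of rank $N-1$.
This system is solvable. The homogeneous system has the solution
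\[
\rho_{j}^{0}=\frac{\prod_{i}(\sigma_{i}-\mu_{j})}
{\prod_{l\neq j}(\mu_{l}-\mu_{j})},
\]
as is seen from the partial fractions of
$\prod_{i}(\sigma_{i}-\lambda)/\prod_{l}(\mu_{l}-\lambda)$. By interlacing, all
$\rho_{j}^{0}$ are positive. Adding a large multiple of $\rho^{0}$ to any
solution gives a positive one.
\end{proof}

\subsection{Isospectral families}

Let $v_{n}\in\mathbb{R}^{2}$ be the pair of unconstrained entries of
$\varphi_{n}$ at the left end. Up to sign it is determined by the beam. We say
that two beams are \emph{related by a change of variables} if their normalized
modes satisfy $\bar{u}_{n}(\tau(x))=\pm\rho(x)u_{n}(x)$ for all $n$, with an
increasing homeomorphism $\tau$ and a positive function $\rho$ independent of
$n$. This is the relation produced by transformations of Liouville type.

\begin{corollary}
\label{Cor Iso} Let an arbitrary beam with any classical end conditions be
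given, and let $N\geq1$.
\begin{enumerate}
\item For all $s_{1},\dots,s_{N}>0$, the data $\mu_{j}=\lambda_{j}$,
$\psi_{j}=s_{j}\varphi_{j}$ produce an isospectral beam with the vectors
$s_{1}v_{1},\dots,s_{N}v_{N},v_{N+1},\dots$ No two of these beams are related
by a change of variables.

\item If $\bar{v}_{1},\dots,\bar{v}_{N}\in\mathbb{R}^{2}$ are sufficiently
close to $v_{1},\dots,v_{N}$, then \eqref{NewBeam} produces an isospectral beam
with the vectors $\bar{v}_{1},\dots,\bar{v}_{N},v_{N+1},\dots$
\end{enumerate}
\end{corollary}

\begin{proof}
The data in the first part are among those of Theorem \ref{Th Main}. The new
vectors are given by Theorems \ref{Th Darboux} and \ref{Th Spectrum}. As
$x\rightarrow0$, the function $u_{n}$ is asymptotic to $u_{n}(0)$ for a free or
sliding end, to $u_{n}'(0)x$ for a pinned end, and to
$m_{n}(0)\int_{0}^{x}(x-s)r(s)\,ds$ for a clamped end. In each case the
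coefficient is the first entry of $v_{n}$, which is nonzero by Lemma
\ref{Lem Positive}. So $|u_{j}/u_{N+1}|$ has a finite nonzero limit at the left
end. A change of variables preserves this limit, whereas our transformation
multiplies it by $s_{j}$.

For the second part take $\mu_{j}=\lambda_{j}$, and let $\psi_{j}$ have the
unconstrained entries $\bar{v}_{j}$. By Lemma \ref{Lem Invertible} and
continuity, admissibility is an open condition, and the trivial data satisfy
it. It remains to apply Theorem \ref{Th Spectrum}.
\end{proof}

When a single mode is used, the matrices disappear from the formulas.

\begin{corollary}
\label{Cor Scalar} Let $(u_{n},m_{n})$ be a normalized mode of an arbitrary
beam with any classical end conditions, and let $t>-1$. Put
\[
\theta=1+t\int_{0}^{x}bu_{n}^{2},\qquad
\theta_{\ast}=1+\frac{t}{\lambda_{n}}\int_{0}^{x}rm_{n}^{2},\qquad
D=\theta-\frac{t}{\lambda_{n}}u_{n}m_{n}'.
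\]
These functions are positive on $[0,L]$, and the beam
\begin{equation}
\xi=x+\frac{t\,u_{n}m_{n}}{\lambda_{n}D},\qquad
\widetilde{r}(\xi)=\frac{rD^{4}}{\theta\,\theta_{\ast}^{3}},\qquad
\widetilde{b}(\xi)=\frac{bD^{4}}{\theta^{3}\theta_{\ast}} \label{Scalar}
\end{equation}
is isospectral to the given one under the same end conditions.
\end{corollary}

\begin{proof}
By \eqref{Orth}, $\theta$ and $\theta_{\ast}$ are positive. Apply the first
part of Corollary \ref{Cor Iso} with $N=n$, $s_{n}^{2}=1+t$ and $s_{j}=1$ for
$j<n$. Then $T=te_{n}e_{n}^{T}$, and \eqref{Reduction} gives
\[
E^{T}P^{-1}E=\frac{t}{\theta}\,e_{n}e_{n}^{T},\qquad
E^{T}Q^{-1}E=\frac{t}{\lambda_{n}\theta_{\ast}}\,e_{n}e_{n}^{T}.
\]
By \eqref{Lagrange}, we also have $D=\theta_{\ast}-tu_{n}'m_{n}/\lambda_{n}$.
Hence $h=D/\theta$, $h_{\ast}=D/\theta_{\ast}$ and
$k=tu_{n}m_{n}/(\lambda_{n}\theta)$. Since $h>0$, we have $D>0$, and
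\eqref{NewBeam} becomes \eqref{Scalar}.
\end{proof}

\subsection{Examples}

\begin{example}
Let $r=b=1$ on $[0,1]$, with any classical end conditions. Let $u$ be a
normalized mode with an eigenvalue $\lambda>0$. The quantity
$J=\lambda u^{2}-2u'u'''+(u'')^{2}$ is constant, and
$(3uu'''-u'u'')'=4\lambda u^{2}-J$. The products $uu'''$ and $u'u''$ vanish at
both ends, so $J=4\lambda$. Therefore
\[
\theta=1+tx+t\,\frac{3uu'''-u'u''}{4\lambda},\qquad
\theta_{\ast}=1+tx+t\,\frac{3u'u''-uu'''}{4\lambda},\qquad
D=1+tx-t\,\frac{(uu'')'}{4\lambda}.
\]
With these functions, \eqref{Scalar} is a parametric representation in
elementary functions of beams isospectral to the uniform one.

If the ends are pinned or sliding, then $u''=-\sqrt{\lambda}\,u$. In this case
$\theta=\theta_{\ast}$ and $\widetilde{r}=\widetilde{b}$, so we remain in the
class considered in \cite{GM10}. If an end is clamped or free, then at that end
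exactly one of $u$, $u''$ vanishes. Hence
$\widetilde{r}/\widetilde{b}=(\theta/\theta_{\ast})^{2}$ is not constant for
$t\neq0$, and the new beams lie outside that class.
\end{example}

\begin{example}
The positive eigenvalues of the uniform free--free beam on $[0,1]$ are
$\lambda_{n}=\varkappa_{n}^{4}$, where
$\cos\varkappa_{n}\cosh\varkappa_{n}=1$ and $n\pi<\varkappa_{n}<(n+1)\pi$.
Since
\[
N\varkappa_{1}^{2}<4N\pi^{2}\leq(N+1)^{2}\pi^{2}<\varkappa_{N+1}^{2},
\]
the numbers $\mu_{j}=j^{2}\lambda_{1}$ satisfy \eqref{mu} for every $N$.
Theorem \ref{Th Main} and Remark \ref{Rem Regularity} give a free--free beam on
$[0,1]$ with real analytic coefficients whose first $N$ nonzero frequencies are
in the exact ratios $1:2:\dots:N$. Its fundamental frequency and all
frequencies beyond the $N$-th are those of the uniform beam. The norms of all
affine functions are preserved (Theorem \ref{Th Spectrum}). Hence the two beams
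also have the same mass, centre of mass and moment of inertia.
\end{example}

\section{Conclusions\label{Sect Conclusions}}

A Darboux lemma has been established for Euler--Bernoulli beams with arbitrary
positive integrable compliance and density. For every combination of classical
end conditions it yields, by quadratures, isospectral families of any finite
dimension and beams with finitely many arbitrarily prescribed frequencies. The
remaining frequencies and the smoothness of the coefficients are preserved. We
do not claim that these transformations exhaust the isospectral set of a given
beam: each of them changes the end values of only finitely many modes. Whether
every isospectral beam can be approximated by such transformations, combined
with changes of variables, is a natural further question.

\end{document}
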